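\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Density of resonances and length spectrum]{Density of resonances and the prime geodesic theorem on convex co-compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For convex co-compact quotients $\Gamma\backslash\hh^{n+1}$ whose limit set has dimension $\delta>\frac n2$, we prove a new density estimate for resonances, and we deduce a smaller error term in the prime geodesic theorem in every dimension. For surfaces, any exponent larger than $\max(\frac12,\frac{\delta(1+2\delta)}{2+2\delta})$ is admissible. We then show that a square-root error term is false in general, and that the Jakobson--Naud conjecture does not extend to high dimensions.
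\end{abstract}
\maketitle

\section{Introduction}

This paper has two aims. The first is to sharpen the remainder obtained by Guillarmou and Naud \cite{GN} in the count of closed geodesics on a convex co-compact hyperbolic manifold. We do this by inserting a new density estimate for resonances into their trace formula. The second is to decide whether the remainder can always be reduced to the square root of the leading term. We show that it cannot.\\

We begin with notation. Let $X=\Gamma\backslash\hh^{n+1}$ be an oriented convex co-compact hyperbolic manifold of infinite volume, $\Lambda$ its limit set and $\delta<n$ the dimension of $\Lambda$. Let $\mc P$ be the set of primitive closed geodesics, $l(\gamma)$ the length of $\gamma\in\mc P$, and
\[N(T):=\#\{\gamma\in\mc P;\ l(\gamma)\le T\}.\]
The resonances are the poles of the continuation of $(\Delta_X-s(n-s))^{-1}$. We denote their set by $\mc R$ and their multiplicities by $m_s$, and we put
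\[\mc N(\sigma,Y):=\sum_{\Re s\ge\sigma,\ |\Im s|\le Y}m_s,\qquad
\sigma_e(X):=\inf\{\sigma;\ \mc R\cap\{\Re s>\sigma\}\text{ is finite}\}.\]
The resonances in $\Re s>\frac n2$ are real and come from the finitely many eigenvalues of $\Delta_X$, so $\sigma_e(X)\le\frac n2$. For surfaces, Bourgain and Dyatlov \cite{BD} proved that $\sigma_e(X)<\frac12$, and Jakobson and Naud \cite{JN2} conjectured that $\sigma_e(X)=\frac\delta2$.

For $\frac n2<\delta<n$ we define
\[p_*:=2+\frac2{c_*},\qquad c_*:=\begin{cases}\delta&\text{if }n=1,\\
2n-n^2/\delta&\text{if }n\ge2,\ \delta\le\frac{n^2}{2n-1},\\
(2-\frac1n)\delta-n+1&\text{if }n\ge2,\ \delta\ge\frac{n^2}{2n-1}.\end{cases}\]

\begin{theo}\label{dens}
Assume $\delta>\frac n2$. For $0\le\sigma\le\delta$ and $\eps>0$ we have
\[\mc N(\sigma,Y)=O(Y^{p_*(\delta-\sigma)+\eps}).\]
If $n=1$, we also have $\mc N(\sigma,Y)=O(1+Y^{1+\delta-6(\sigma-\frac\delta2)+\eps})$.
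\end{theo}

\textsl{Remark}. The fractal Weyl bound $O(Y^{1+\delta})$ of \cite{GLZ,DD} was first improved by Naud \cite{Na}, for surfaces. Dyatlov \cite{Dy} obtained the exponent $1+2(\delta-\sigma)$ in all dimensions. Soares \cite{So1} obtained the second estimate of Theorem \ref{dens} with $4$ in place of $6$. The recent bounds in unit windows \cite{Cu,So2} do not improve on \cite{So1} after summation. For surfaces $p_*\frac\delta2=1+\delta$, so $p_*$ is optimal if the fractal Weyl exponent is attained for every $\sigma<\frac\delta2$.\\

The counting function is expanded in terms of $L_s(T):=\int_1^Te^{su}\frac{du}u$, which equals ${\rm li}(e^{sT})+O(1)$ for $s>0$.

\begin{theo}\label{lsp}
Assume $\delta>\frac n2$. For every $\beta>\max(\sigma_e(X),\delta-\frac1{p_*})$ we have, as $T\to+\infty$,
\[N(T)=\sum_{s\in\mc R,\ \Re s>\beta}m_sL_s(T)+O(e^{\beta T}).\]
In particular, any $\beta>\frac n2$ is admissible if $n=1$ and $\delta\le1/\sqrt2$, or if $n\ge2$ and $\delta\le\frac{n(n+1)}{2n+1}$.
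\end{theo}

\textsl{Remarks}. The exponent in \cite[Th. 1.2]{GN} is $\frac n{n+1}(\frac12+\delta)$. Combined with $\sigma_e\le\frac n2$, the bound of \cite{Dy} would give the exponent $\max(\frac n2,\delta-\frac1{p_*})$ with $c_*$ replaced by $2\delta-n$. For surfaces, the bound of \cite{So1} would give it with $c_*$ replaced by $2-1/\delta$. Both numbers are strictly smaller than $c_*$. For example:
\[\begin{array}{c|cccc}
&\text{\cite{GN}}&\text{from \cite{Dy}}&\text{from \cite{So1}}&\text{Theorem \ref{lsp}}\\ \hline
n=1,\ \delta=3/4&5/8&7/12&11/20&15/28\\
n=2,\ \delta=3/2&4/3&5/4&&11/9
\end{array}\]
For surfaces $\delta-\frac1{p_*}=\frac{\delta(1+2\delta)}{2+2\delta}$. This is exactly the exponent that the argument of \cite{GN} yields from the fractal Weyl bound together with the full Jakobson--Naud conjecture. We obtain it unconditionally for $\delta\ge1/\sqrt2$.\\

Let $\beta(X)$ be the infimum of the $\beta>0$ such that $N(T)$ is a finite linear combination of functions $L_s(T)$, $\Re s\le\delta$, up to $O(e^{\beta T})$. The analogue of the Riemann hypothesis would be $\beta(X)\le\frac\delta2$. This is false, even in the range $\delta>\frac n2$.

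\begin{theo}\label{low}
(i) There is a convex co-compact quotient of $\hh^4$ with $\delta>2$ and $\beta(X)\ge\delta-1>\frac\delta2$.

(ii) For each $0<\eps<\frac14$ there is a convex co-compact hyperbolic manifold, of dimension $O(1/\eps)$, with $2<\delta\le2+\eps$ and
\[\min(\sigma_e(X),\beta(X))\ge\tfrac32-\eps>\tfrac\delta2.\]
\end{theo}

\textsl{Remarks}. Part (ii) shows that the Jakobson--Naud conjecture fails in high dimensions. It says nothing about surfaces, for which the conjecture was made. We do not claim that Theorem \ref{lsp} is optimal, and we prove no upper bound for $\delta\le\frac n2$.

The reduction of resonances to an oscillatory operator on $\Lambda$ follows ideas of Dyatlov--Zahl \cite{DyZa}, Dyatlov \cite{Dy} and Dyatlov--Zworski \cite{DyZw}. Averaging in the frequency comes from \cite{So1}. We estimate the averages by the restriction theorems of Wolff \cite{Wo} and Du--Zhang \cite{DZ} if $n\ge2$, and by the two-ends Furstenberg theorem of Wang--Wu \cite{WW} if $n=1$. Cohen and Dyatlov \cite{CD} have used a theorem of the latter kind, in a different way, to obtain spectral gaps for $\delta$ near $\frac12$. Integrality was used to prove lower bounds by Phillips--Rudnick \cite{PR} and Jakobson--Naud \cite{JN1}.

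\section{Density of resonances}

We write $a\ll b$ for $a=O(b)$, $|\nu|$ for the mass of a measure, and $\|\cdot\|_p$ for the Schatten norm of an operator.

\subsection{Resonant states and the limit set}
We use the upper half-space model, with $\infty\notin\Lambda$. The Patterson--Sullivan measure satisfies $\mu(B(\xi,r))\asymp r^\delta$ for $\xi\in\Lambda$ and $r\le1$, see \cite{Su}. The points $a_\gamma:=\gamma^{-1}\infty$, $\gamma\ne1$, form a bounded set, and there are numbers $\rho_\gamma=\rho_{\gamma^{-1}}>0$ such that
\[|\gamma'(x)|=\rho_\gamma|x-a_\gamma|^{-2},\qquad|\gamma x-\gamma\infty|=\rho_\gamma|x-a_\gamma|^{-1}.\]
For $o=(0,1)$, the point $\gamma o$ is at bounded hyperbolic distance from $(\gamma\infty,\rho_\gamma)$. The orbit $\Gamma o$ is discrete and at finite Hausdorff distance from the convex hull of $\Lambda$. This gives two facts.
\begin{itemize}
\item[(a)] For $\xi\in\Lambda$ and small $r$ there is $\gamma$ with $\rho_\gamma\asymp r$ and $|\gamma\infty-\xi|\ll r$. For this $\gamma$, the condition $|\gamma x-\xi|\le r$ implies $|x-a_\gamma|\ge c_0$, where $c_0>0$ depends only on $\Gamma$.
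\item[(b)] The points $a_\gamma$ with $\rho_\gamma\asymp r$ lie within $O(r)$ of $\Lambda$, and a ball of radius $r$ contains $O(1)$ of them.
\end{itemize}

We use the scalar case of the classical-quantum correspondence, due to \cite{GHW} for $n=1$ and \cite{Ha} for $n\ge2$. Let $s\notin\rr$. Consider the distributions on the unit tangent bundle of $X$ which are supported on vectors trapped in the past, constant along unstable horospheres, and killed by a power of $\mc A+s-n$, where $\mc A$ generates the geodesic flow. Integration over the fibres is an isomorphism from this space onto the space of generalized resonant states at $s$, which has dimension $m_s$.

The space of horospheres is the light cone. Away from the ray over $\infty$ it has coordinates $(x,v)\in\rr^n\times\rr$ in which
\[\gamma(x,v)=(\gamma x,\ v-\log|\gamma'(x)|).\]
Multiplying by the invariant measure $e^{nv}dxdv$, we obtain a space $V_s$ of dimension $m_s$, stable under translations in $v$. Its elements are finite sums $U=\sum_ju_j(x)v^je^{sv}$, supported in $\Lambda\times\rr$, such that $U(F\circ\gamma)=U(F)$ for all $\gamma\in\Gamma$ and all test functions $F$ on the cone.

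\subsection{Reduction to an operator on the limit set}
Cut $\Lambda$ into finitely many small Borel pieces. We obtain a set $\Omega\subset\Lambda\times\Lambda$ which contains all pairs with $|\xi-\eta|\ge c_0/2$ and is a finite disjoint union of \emph{blocks} $\Lambda_1\times\Lambda_2$, where $\Lambda_1,\Lambda_2$ lie in disjoint closed balls. Let $A_t$ be the operator on $L^2(\mu)$ with kernel $1_\Omega(\xi,\eta)|\xi-\eta|^{-2it}$.

\begin{prop}\label{red}
For $p\ge2$ and $t$ large,
\[\sum_{|\Im s-t|\le1,\ \Re s\ge-n}m_s\,t^{p(\Re s-\delta)}\ll\|A_t\|_p^p.\]
\end{prop}
\textsl{Proof}: let $h=1/t$ and let $V$ be the direct sum of the spaces $V_s$ occurring on the left. Fix a non-zero $\phi\ge0$ supported in $[-\frac12,\frac12]$, and define $B:V\to V$ by
\[(BU)(F)=\int\phi(u-\log t)e^{-itu}\,U\big(F(x,v-u)\big)\,du.\]
The only eigenvalue of $B$ on $V_s$ is $\int\phi(u-\log t)e^{(s-it)u}du$, of modulus $\asymp t^{\Re s}$. By Weyl's inequality, it is enough to realize $B$ as the restriction of a Hilbert space operator $M$ with $\|M\|_p\ll h^{-\delta}\|A_t\|_p$. All cutoff functions in this proof, including $\phi$, are chosen \emph{Gevrey}, meaning that $|\partial^lf|\le C^{|l|+1}l!^2$ with $C$ independent of $h$.

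Let $I$ be a large integer. For integers $|j|\le I$, put $r_j=he^{-j}$ and take a maximal $r_j/4$-separated subset of $\Lambda$. Let $\alpha=(j,\xi_\alpha)$ run over all these points. Choose functions $\psi_\alpha$ supported in $\{|x-\xi_\alpha|\le r_j,\ |v-j|\le1\}$, Gevrey in the variables $((x-\xi_\alpha)/h,v)$, whose sum is $1$ near $\Lambda\times[1-I,I-1]$. Fix a cutoff $\chi(y,v)$ equal to $1$ for $|y|\le2e^I$, $|v|\le I+1$. Let $k$ run over the lattice of frequencies of a large cube containing its support. We put
\[e_{\alpha,k}=e^{ik\cdot((x-\xi_\alpha)/h,\,v)},\qquad U_{\alpha,k}=U(e^{-itv}\psi_\alpha e_{\alpha,k}).\]
These numbers grow at most polynomially in $k$. They determine $U\in V$, since $U$ is an exponential polynomial in $v$.

Let $\gamma=\gamma_\alpha$ be given by (a) for $(\xi_\alpha,r_j)$, let $a_\alpha=a_\gamma$, and let $\chi_0(x)$ be a fixed cutoff equal to $1$ near $\Lambda$. By invariance, $(BU)_{\alpha,k}=U(e^{-itv}g_{\alpha,k})$, where
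\[g_{\alpha,k}(x,v)=\chi_0(x)|\gamma'(x)|^{it}\int\phi\Big(v-\log\frac{|\gamma'(x)|}h-u\Big)(\psi_\alpha e_{\alpha,k})(\gamma x,u)\,du.\]
On the support of $g_{\alpha,k}$ we have $c_0\le|x-a_\alpha|\ll1$ and $|\gamma'(x)|\asymp r_j$. Hence $|v|\le C$ there, with $C$ independent of $I$. We fix $I>C+1$, so that we may insert $\sum_{\alpha'}\psi_{\alpha'}$.

Let $q_{\alpha,k,k'}(\eta)$ be the Fourier coefficients of $\chi(y,v)g_{\alpha,k}(\eta+hy,v)$. For any choice of points $\eta=\eta_{\alpha'}\in B(\xi_{\alpha'},h)$, we get
\begin{equation}\label{mat}
(BU)_{\alpha,k}=\sum_{\alpha',k'}e^{ik'\cdot((\xi_{\alpha'}-\eta)/h,\,0)}q_{\alpha,k,k'}(\eta)\,U_{\alpha',k'}.
\end{equation}
Fix $C_1$ large. For $\xi\in B(a_\alpha,C_1h)$, write $q_{\alpha,k,k'}(\eta)=|\xi-\eta|^{-2it}f(\eta)$. The function $f$ is supported in a fixed ball and in $\{|\eta-\xi|\ge c_0/2\}$. We claim that, for some $c>0$,
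\begin{equation}\label{gev}
\|f\|_{C^{n+1}}\ll E(k,k'):=(1+|k|)^{n+1}e^{C\sqrt{h|k|}-2c\sqrt{|k'|}}.
\end{equation}
Indeed, $f(\eta)$ is a Fourier coefficient of a product of three factors. The first is $(|\xi-\eta|/|\eta+hy-a_\alpha|)^{2it}$, which is uniformly analytic in $(\eta,y)$ because $th=1$. The second is $e^{ik\cdot(\Phi(\eta+hy),0)}$, where $\Phi(x)=(\gamma x-\xi_\alpha)/h$ is uniformly analytic. Cauchy's estimates on polydiscs of radius $(1+h|k|)^{-1/2}$ bound its derivatives $\partial_y^l$ by $C^{|l|+1}l!^2e^{C\sqrt{h|k|}}$, and each derivative in $\eta$ costs a factor $O(1+|k|)$. The remaining factor is compactly supported and Gevrey, uniformly in $k$. Integration by parts in $(y,v)$ gives (\ref{gev}).

We define $M$ by averaging the coefficients in (\ref{mat}) over $\eta\in B(\xi_{\alpha'},h)$ and $\xi\in B(a_\alpha,C_1h)$ with respect to $\mu$. By (a) and (b), these balls have measure $\asymp h^\delta$ and each family has bounded overlap. So the averaging maps $L^2(\mu)\to\ell^2$ have norm $O(h^{-\delta/2})$, even with bounded weights inserted. Expanding $f$ in a Fourier series in $\eta$, we see that the $(k,k')$ block of $M$ has Schatten norm $O(E(k,k')h^{-\delta}\|A_t\|_p)$.

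Let $M$ act on the space with squared norm $\sum e^{-2c\sqrt{|k|}}|U_{\alpha,k}|^2$. The sum $\sum_{k,k'}e^{-c\sqrt{|k|}+c\sqrt{|k'|}}E(k,k')$ is bounded for small $h$, which ends the proof.\qed\\

By the triangle inequality, we may assume that $\Omega$ is a single block when estimating $\|A_t\|_p$.

\subsection{The case $n\geq2$}
Put $b=(2-\frac1n)\delta-n+1$. We use the following theorem (\cite{Wo} for $n=2$, \cite{DZ} for $n\ge3$). If $\frac n2<\delta<n$ and $\mu_1$ is a measure on a fixed ball with $\mu_1(B(x,\rho))\le C_1\rho^\delta$ for all $x,\rho$, then for $\la\ge1$
\begin{equation}\label{dz}
\int\Big|\int_{S^{n-1}}e^{i\la x\cdot\omega}g(\omega)d\omega\Big|^2d\mu_1(x)\ll C_1\la^{-\frac{n-1}n\delta+\eps}\|g\|_{L^2}^2.
\end{equation}

\begin{prop}\label{four}
If $n\ge2$ and $\delta>\frac n2$, then $\int_Y^{2Y}\|A_t\|_4^4dt\ll Y^{1-b+\eps}$.
\end{prop}
\textsl{Proof}: we have
\[\|A_t\|_4^4=\iint_{\Lambda_1^2}\Big|\int_{\Lambda_2}\Big(\frac{|\xi-\eta|}{|\xi'-\eta|}\Big)^{-2it}d\mu(\eta)\Big|^2d\mu(\xi)d\mu(\xi').\]
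The region $|\xi-\xi'|\le1/Y$ contributes $O(Y^{-\delta})$, and $\delta\ge b$. Now fix $\xi'$ and a dyadic region $|\xi-\xi'|\asymp r\ge1/Y$. Let $\mu_1,\mu_2$ be the images of the measures in $\xi$ and $\eta$ under the inversion $z\mapsto r(z-\xi')/|z-\xi'|^2$. They live in a fixed ball and satisfy $\mu_i(B(x,\rho))\le C_i\rho^\delta$, with $C_1\asymp r^\delta$ and $C_2\asymp r^{-\delta}$. The images $x,y$ of $\xi,\eta$ satisfy
\[|x-y|=\frac r{|\xi-\xi'|}\,\frac{|\xi-\eta|}{|\xi'-\eta|}\asymp1.\]
So we must bound $\int_Y^{2Y}\int|\int|x-y|^{-2it}d\mu_2(y)|^2d\mu_1(x)dt$.

Insert a cutoff $\chi(|x-y|)$ with $\chi\in C_0^\infty(0,\infty)$. By non-stationary phase, we may replace $\mu_2$ by its smooth localization $f$ to frequencies of size $\asymp Y$, with error $O(Y^{-\infty})$. Note that $\|f\|_{L^2}^2\le\|f\|_{L^\infty}\|f\|_{L^1}\ll C_2Y^{n-\delta}$. Let $f_x(\rho)=\int f(x+\rho\omega)d\omega$. We apply Plancherel's theorem first in $\log\rho$ and then, as in \cite{Li}, to the radial function $f_x(|\cdot|)$:
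\[\int_\rr\Big|\int\rho^{-2it}\chi(\rho)f_x(\rho)\rho^{n-1}d\rho\Big|^2dt\ll\int_{\la\asymp Y}\Big|\int e^{i\la x\cdot\omega}\hat f(\la\omega)d\omega\Big|^2\la^{n-1}d\la.\]
By (\ref{dz}), the $\mu_1$-integral of this is $\ll C_1C_2Y^{n-\delta-\frac{n-1}n\delta+\eps}\ll Y^{1-b+\eps}$. There are $O(\log Y)$ values of $r$.\qed

\subsection{A projection estimate in the plane}
Here $\frac12<\delta<1$ and $\kappa:=2-2\delta$. A measure $\nu$ on $[0,1]^2$ is \emph{admissible} if $\nu(K)\le{\rm area}(K)^\delta$ for all convex sets $K$. If an affine map $\Phi$ sends a Borel set $Z$ into $[0,1]^2$, then $|\det\Phi|^\delta\Phi_*(\nu|_Z)$ is again admissible.

For $q=(x,y)$, put $\pi_mq=y-mx$. We identify $(m,c)\in[0,1)\times\rr$ with the line $\pi_mq=c$. We study functions of the form
\begin{equation}\label{F}
F(m,c)=\int\phi\Big(\frac{\pi_mq-c}h\Big)f(q)\,d\nu(q),\qquad|f|\le1,\quad\int\phi=0.
\end{equation}

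\begin{prop}\label{proj}
If $\nu$ is admissible, $\phi$ is a Schwartz function and $h\le1$, then
\[\iint_0^1|F(m,\pi_mq)|^2\,dm\,d\nu(q)\ll h^{1+2\delta-\eps}|\nu|,\]
with a constant controlled by $\delta$, $\eps$ and a Schwartz seminorm of $\phi$.
\end{prop}

Cutting the primitive of $\phi$ into dyadic pieces, we write $\phi=\sum_{j\ge0}\phi_j(2^{-j}\cdot)$. The $\phi_j$ have mean zero, support in $[-1,1]$ and rapidly decreasing $C^1$ norms, and the estimate is trivial at scales $2^jh\ge1$. So from now on $\phi$ is bounded and supported in $[-1,1]$, and $h$ is dyadic. We fix a smallest dyadic scale $h_0\le h$, and write $\lessapprox$ for an inequality valid up to a factor $C_\eps h_0^{-\eps}$, for every $\eps>0$.

A \emph{tube} is a dyadic square $Q=J\times J'$ of side $h$ in the space of lines; $J$ is its slope interval. We write $q\sim Q$ if $|\pi_mq-c|\le h$ for some $(m,c)\in Q$, and we put $\nu(Q)=\nu\{q;\ q\sim Q\}$. Given a finite set $\mc T$ of tubes, let $E(q)$ be the union of the slope intervals of the $Q\in\mc T$ with $q\sim Q$. Define
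\[H(q)=\min\sum_J|J|^\kappa,\]
the minimum being over covers of $E(q)$ by dyadic intervals of length in $[h,1]$.

A family of disjoint dyadic subintervals of $[0,1)$ is \emph{sparse} if $\sum_{J\subset J_0}|J|^\kappa\le|J_0|^\kappa$ for every dyadic $J_0$. A minimizing cover is sparse. Moreover,
\begin{equation}\label{fro}
E(q)\text{ contains a sparse family of at least }\tfrac12h^{-\kappa}H(q)\text{ intervals of length }h.
\end{equation}
To see this, take a maximal sparse family of such intervals. The maximal $J_0$ for which the sum is at least $|J_0|^\kappa/2$ then cover $E(q)$.

An $h$-separated set is a \emph{Katz--Tao $(h,d)$-set} if each ball of radius $r\ge h$ contains $O((r/h)^d)$ of its points. We use the following theorem of Wang and Wu \cite[Cor. 1.6]{WW}, which rests on the Furstenberg set theorem of Orponen--Shmerkin and Ren--Wang. Let $1<d<2$ and $0<\eps_2<\eps_1<1$. Let $L$ be a Katz--Tao $(h,d)$-set of lines. Suppose that each line carries, in a fixed bounded region, a Katz--Tao $(h,2-d)$-set of at least $N$ points, and that a segment of length $h^{\eps_1}$ contains a proportion $O(h^{\eps_2})$ of them. Then the number of $h$-discs needed to cover all these points is
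\begin{equation}\label{ww}
\gg h^{2\eps_1}h^{d/2}N^{3/2}\,\#L.
\end{equation}
The next lemma is close to the estimates for rectangular Katz--Tao sets in \cite{OWY}.

\begin{lem}\label{inc}
We have $\int H\,d\nu\lessapprox h^{\kappa+2\delta/3}(\#\mc T)^{2/3}|\nu|^{1/3}$.
\end{lem}
\textsl{Proof}: for dyadic $N\ge1$, let $Z=\{q;\ N\le h^{-\kappa}H(q)<2N\}$. It is enough to prove $N^{3/2}h^{-\delta}\nu(Z)\lessapprox\#\mc T$.

For $q\in Z$, take a family as in (\ref{fro}). Choose a dyadic interval $J(q)$ maximizing $|J|^{-\eps}$ times the number of members contained in $J$. It contains at least $h^\eps N/2$ members, and a subinterval of relative length $r$ contains a proportion $O(r^\eps)$ of these. At the cost of a logarithm, we may assume that $|J(q)|=\rho$ is constant.

Partition $Z$ according to $J(q)=[m_1,m_1+\rho)$ and to the dyadic interval $[c_1,c_1+\rho)$ containing $\pi_{m_1}q$. On a class $Z'$, the map $q\mapsto(x,(\pi_{m_1}q-c_1)/\rho)$ produces an admissible measure of mass $\rho^{-\delta}\nu(Z')$. It dilates the space of lines by $1/\rho$. Put $h'=h/\rho$. By the argument giving (\ref{fro}), the image of $Z'$ contains a Katz--Tao $(h',2\delta)$-set of $\gg h'^{-2\delta}\rho^{-\delta}\nu(Z')$ points $q'$.

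Apply (\ref{ww}) at scale $h'$, with $d=2\delta$, $\eps_1=\eps$ and $\eps_2=\eps^2$. The lines are $\{(m,\pi_mq')\}$, and the points on them lie over the rescaled members of the families. We find $\gg h^{4\eps}N^{3/2}h^{-\delta}\nu(Z')$ tubes of $\mc T$ within $O(\rho)$ of $(m_1,c_1)$. Each tube is counted for $O(1)$ classes, so we can sum over $Z'$.\qed\\

For a dyadic interval $J$ with left endpoint $m_J$, put
\[D(q,J)=\max_r\ \frac{\nu\{q';\ |x'-x|\le r,\ |\pi_{m_J}(q'-q)|\le10r|J|\}}{r^{2\delta}|J|},\]
where $r\in[h_0,1]$ is dyadic. Let $\mc M$ be the least constant such that
\begin{equation}\label{M}
\int\sum_{J\in\mc J(q)}|J|^\kappa D(q,J)^2d\nu(q)\le\mc M|\nu|
\end{equation}
for all admissible $\nu$ and all measurable choices of sparse families $\mc J(q)$ of intervals of length at least $h_0$. It is finite, since $D\ll h_0^{\delta-1}$.

\begin{lem}\label{orth}
For every $\mc T$ and every $F$ as in (\ref{F}),
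\[\sum_{Q\in\mc T}\int_Q|F|^2\lessapprox h^{1+2\delta}\Big(\mc M|\nu|\int H\,d\nu\Big)^{1/2}.\]
\end{lem}
\textsl{Proof}: we first show that, for $|J|=\rho\ge h$,
\begin{equation}\label{loc}
\int_{J\times\rr}|F|^2\ll h^{1+2\delta}\rho^\kappa\int|f(q)|^2D(q,J)\,d\nu(q).
\end{equation}
Take a bump function $\chi_J\ge1_J$ supported in $3J$. The left side is at most
\[h\iint f(q)\overline{f(q')}k(q-q')\,d\nu\,d\nu,\qquad k(z)=\int\chi_J(m)\Phi(\pi_mz/h)\,dm,\]
where $\Phi$ is the autocorrelation of $\phi$. Since $\int\phi=0$, $\Phi$ is the second derivative of a bounded function. For $z=(x,y)$, let $r$ be the least dyadic number with $r\ge\max(|x|,h/\rho)$. Then $k(z)=0$ unless $|\pi_{m_J}z|\le4r\rho$. Also $|k(z)|\ll\rho(h/r\rho)^2$, by two integrations by parts when $r>h/\rho$. Hence
\[\int|k(q-q')|d\nu(q')\ll\sum_{r\ge h/\rho}\rho\Big(\frac h{r\rho}\Big)^2r^{2\delta}\rho\,D(q,J)\ll h^{2\delta}\rho^\kappa D(q,J),\]
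and (\ref{loc}) follows from $2|f(q)f(q')|\le|f(q)|^2+|f(q')|^2$.

Now let $\mc J(q)$ be a minimizing cover of $E(q)$. If $(m,c)\in Q\in\mc T$ and $q$ contributes to $F(m,c)$, then $m$ lies in exactly one member of $\mc J(q)$. So $F=\sum_\rho F_\rho$ on these tubes, where on each strip $J\times\rr$ with $|J|=\rho$ we define $F_\rho$ by restricting $f$ to $\{q;\ J\in\mc J(q)\}$. By (\ref{loc}), the sum to be estimated is
\[\lessapprox h^{1+2\delta}\int\sum_{J\in\mc J(q)}|J|^\kappa D(q,J)\,d\nu(q).\]
We conclude by the Cauchy--Schwarz inequality and (\ref{M}).\qed

\begin{lem}\label{boot}
We have $\mc M\lessapprox1$.
\end{lem}
\textsl{Proof}: we show that $\mc M\lessapprox1+\mc M^{3/4}$. Take a smooth $\chi$ with $1_{[-1/4,1/4]}\le\chi\le1_{[-1/2,1/2]}$. For all dyadic $h>0$, put
\[w_h(m,c)=\frac1h\int\chi\Big(\frac{\pi_mq'-c}h\Big)d\nu(q'),\qquad K(q,J)=\max_{h\ge|J|}w_h(m_J,\pi_{m_J}q).\]
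In (\ref{M}) we may treat each value of $r$ separately. Cut the plane into squares $S$ of side $r$, and dilate $32S$ onto the unit square. For $q\in S$, the quotient defining $D$ is $O(K(q,J))$, where $K$ is computed for the rescaled admissible measure. The squares $32S$ have bounded overlap. So it suffices to bound the left side of (\ref{M}) with $K(q,J)$ in place of $D(q,J)$.

The terms with $K(q,J)<2$ contribute $O(|\nu|)$. Suppose that $K\le K(q,J)<2K$, with $K\ge2$ dyadic. Since $w_h\le1$ for $h\ge1$, telescoping gives $h\in[|J|,1)$ such that $F:=h(w_h-w_{2h})$ satisfies $|F|\gtrapprox Kh$ at the line $(m_J,\pi_{m_J}q)$. This $F$ has the form (\ref{F}).

Let $Q$ be the tube of side $h$ containing that line. Then $q\sim Q$, and the slope interval of $Q$ contains $J$. The definition of $K(q,J)$ gives $\nu(Q)\ll Kh$ and $|\nabla F|\ll K$ on $Q$. Hence $\int_Q|F|^2\gtrapprox K^2h^4$. Let $\mc T=\mc T_{K,h}$ be the set of all tubes obtained in this way. Lemmas \ref{inc} and \ref{orth} give
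\[K^2h^4\,\#\mc T\lessapprox\mc M^{1/2}h^{2+4\delta/3}(\#\mc T)^{1/3}|\nu|^{2/3},\]
that is, $\#\mc T_{K,h}\lessapprox\mc M^{3/4}K^{-3}h^{2\delta-3}|\nu|$. By sparseness, the intervals $J\in\mc J(q)$ leading to a given $Q$ satisfy $\sum|J|^\kappa\le h^\kappa$. The remaining terms therefore contribute
\[\ll\sum_{K,h}K^2h^\kappa\cdot Kh\cdot\#\mc T_{K,h}\lessapprox\mc M^{3/4}|\nu|,\]
since $K$ and $h$ take logarithmically many values.\qed\\

\textsl{Proof of Proposition \ref{proj}}: take $h_0=h$, and let $F_1$ be defined by (\ref{F}) with $\phi'$ in place of $\phi$. By the Sobolev inequality on intervals of length $2h$ in $c$, the left side is
\[\ll\sum_Q\frac{\nu(Q)}h\int_Q(|F|^2+|F_1|^2).\]
Let $\mc T_1$ consist of the tubes with $0<\nu(Q)\le h$. For dyadic $K\ge2$, let $\mc T_K$ consist of those with $K/2<\nu(Q)/h\le K$. If $q\sim Q\in\mc T_K$ and $K\ge2$, the slope interval $J$ of $Q$ satisfies $D(q,J)\ge K/2$. So (\ref{fro}), (\ref{M}) and Lemma \ref{boot} give $\int Hd\nu\lessapprox K^{-2}|\nu|$ for $\mc T_K$. This also holds for $K=1$, because $H\le1$. By Lemma \ref{orth}, each $\mc T_K$ contributes $\lessapprox h^{1+2\delta}|\nu|$.\qed

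\subsection{The case of surfaces}
\begin{prop}\label{six}
If $n=1$ and $\delta>\frac12$, then $\int_Y^{2Y}\|A_t\|_6^6dt\ll Y^{1-2\delta+\eps}$.
\end{prop}
\textsl{Proof}: we have $\|A_t\|_6^6=\int\Theta^{2it}d\mu^6$, with $\xi_i\in\Lambda_1$, $\eta_i\in\Lambda_2$ and
\[\Theta=\frac{(\xi_1-\eta_2)(\xi_2-\eta_3)(\xi_3-\eta_1)}{(\xi_2-\eta_1)(\xi_3-\eta_2)(\xi_1-\eta_3)}>0.\]
Put $q_i=(\xi_i+\eta_i,\xi_i\eta_i)$. These are smooth coordinates, since $\Lambda_1,\Lambda_2$ lie in disjoint intervals. Expanding the products shows that the numerator of $\Theta$ minus its denominator equals $(q_2-q_1)\wedge(q_3-q_1)$. Therefore
\[2\log\Theta=w(q_1,q_2,q_3)\,(q_2-q_1)\wedge(q_3-q_1),\]
where $w$ is smooth and does not vanish. We extend $w$ to $\rr^6$ with $|w|\asymp1$.

Let $\nu$ be the image of $\mu|_{\Lambda_1}\times\mu|_{\Lambda_2}$ in the $q$-plane. Consider a rectangle with sides $r'\le r$. Its preimage has diameter $O(r)$ and lies in a set $|a\xi\eta+a'(\xi+\eta)+a''|\le r'$ with $a^2+a'^2=1$. At each point, $|a\eta+a'|\gg1$ or $|a\xi+a'|\gg1$. By Fubini's theorem the rectangle has measure $O((rr')^\delta)$. A convex set lies in a rectangle of comparable area, so $\nu$ is admissible after a fixed normalization.

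It is enough to prove, for $\psi\in C_0^\infty(0,\infty)$, that
\begin{equation}\label{tri}
\iint\psi(u)e^{iuYw\,(q_2-q_1)\wedge(q_3-q_1)}\,du\,d\nu^3=O(Y^{-2\delta+\eps}).
\end{equation}
Use smooth dyadic partitions $|q_i-q_1|\asymp r_i$ for $i=2,3$, and put $\la=Yr_2r_3$. Each piece has measure $O((r_2r_3)^{2\delta})$. So the pieces with $\la\le1$ contribute $O(Y^{-2\delta}\log Y)$, and $O(\log^2Y)$ pieces remain.

In each of these, localize $z_i=(q_i-q_1)/r_i$ to small angular sectors. If the sectors are transverse, the integral in $u$ is $O(\la^{-2})$, which suffices. Otherwise, after a rotation, $z_i=x_i(1,m(z_i))$ with $|x_i|\asymp1$ and $m(z_i)\in[\frac14,\frac34]$. The phase is then $u\la wx_2x_3(m(z_3)-m(z_2))$. Take $uwx_2x_3$ as a new variable, and expand the resulting uniformly smooth amplitude in a Fourier series in $(q_1,z_2,z_3)$. Since $(r_2r_3/\la)^{2\delta}=Y^{-2\delta}$, the Cauchy--Schwarz inequality reduces (\ref{tri}) to
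\begin{equation}\label{pin}
\iint\Big|\chi(u)\int a\Big(\frac{q'-q}r\Big)e^{i\la um(q'-q)}d\nu(q')\Big|^2du\,d\nu(q)\ll r^{4\delta}\la^{-2\delta+\eps}|\nu|.
\end{equation}
Here $\chi\in C_0^\infty(\rr\setminus0)$, the function $a$ is smooth and supported in such a sector with $|z|\asymp1$, and the constant may depend on finitely many derivatives of $a$.

Cutting into squares of side $r$ and rescaling, we may assume $r\asymp1$. By Plancherel's theorem, the left side of (\ref{pin}) is a constant times
\[\la\iint\Big|\int a(z/r)\,\hat\chi(-\la\pi_mz/x)\,d\nu(q')\Big|^2dm\,d\nu(q),\qquad z=(x,y)=q'-q.\]
The slopes $m\notin[0,1]$ are negligible. Expand $a(z/r)\hat\chi(-v/x)=\sum_\zeta e^{i\zeta\cdot z}\phi_\zeta(v)$ in a Fourier series on a large square. The $\phi_\zeta$ are Schwartz functions, rapidly decreasing in $\zeta$, and they have mean zero because $\chi(0)=0$. Proposition \ref{proj}, with $h=1/\la$ and $f(q')=e^{i\zeta\cdot q'}$, now gives (\ref{pin}).\qed

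\subsection{Proof of Theorem \ref{dens}}
For large $Y$, put
\[\Sigma_p(Y)=\sum_{Y\le|\Im s|\le2Y,\ \Re s\ge-n}m_sY^{p(\Re s-\delta)}.\]
Resonances are symmetric under conjugation, so integrating Proposition \ref{red} gives $\Sigma_p\ll\int_Y^{2Y}\|A_t\|_p^pdt$. The kernel of $A_t$ is bounded, so $\Sigma_2\ll Y$.

If $n=1$, then $\Sigma_6\ll Y^{1-2\delta+\eps}$, which gives the second assertion. H\"older's inequality between $p=2$ and $p=6$ gives
\begin{equation}\label{mom}
\Sigma_{p_*}(Y)\ll Y^\eps.
\end{equation}
If $n\ge2$, then $\Sigma_4\ll Y^{1-b+\eps}$. When $b\ge1$, that is $\delta\ge\frac{n^2}{2n-1}$, we have $p_*=2+2/b\le4$ and H\"older's inequality again gives (\ref{mom}). When $b<1$, we have $(p_*-4)(\delta-\frac n2)=1-b$, and (\ref{mom}) follows from $\Re s\le\frac n2$. Summing over dyadic ranges proves the theorem.\qed

\section{Asymptotics of the number of closed geodesics}

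We now prove Theorem \ref{lsp}, by the smoothing argument of \cite{GN}. Let $O_\gamma\in SO(n)$ be the holonomy of $\gamma$, and $G_\gamma(k)=\det(I-e^{-kl(\gamma)}O_\gamma^k)$. The trace formula \cite[Th. 1.1]{GN} states that, for $\varphi\in C_0^\infty(0,\infty)$,
\begin{equation}\label{tr}
\sum_{\gamma\in\mc P,\,k\ge1}\frac{l(\gamma)}{G_\gamma(k)}\varphi(kl(\gamma))=\sum_{s\in\mc R}m_s\int e^{su}\varphi(u)\,du+\int r(u)\varphi(u)\,du.
\end{equation}
Here $r$ is smooth, and $r$ and its derivatives are $O(1+e^{(n/2-1)u})$ at infinity. Moreover there are $O(Y^{n+1})$ resonances with $|s|\le Y$, see \cite[Lem. 2.3]{GN}.

Let $\Psi(x)=\sum_{kl(\gamma)\le\log x}l(\gamma)/G_\gamma(k)$ and $Y_0=x^{1/p_*}$. We bound $\Psi(x)$ above and below using two test functions. Both rise from $0$ to $1$ in a fixed way before the shortest length. They fall back to $0$ on an interval of length $1/Y_0$, just after or just before $\log x$.

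Each of the finitely many resonances with $\Re s>\beta$ contributes $m_sx^s/s+O(x^\delta/Y_0)$. The term $r$ and the other resonances in a fixed bounded set contribute $O(x^\beta)$. For the rest, integration by parts gives, for every $k$,
\[\int e^{su}\varphi(u)\,du\ll|s|^{-k}+x^{\max(\Re s,-n)}|s|^{-1}(1+|s|/Y_0)^{-k}.\]
The terms $|s|^{-k}$, and the resonances with $\Re s<-n$, contribute $O(1)$ in total.

Consider now the resonances with $-n\le\Re s\le\beta$ and $Y\le|\Im s|\le2Y$. If $Y\le Y_0$, then $x^{\Re s}\le Y^{p_*\Re s}(x/Y^{p_*})^\beta$. By (\ref{mom}) they contribute
\[\ll x^\beta\,Y^{\eps-p_*(\beta-\delta+1/p_*)}.\]
If $Y>Y_0$, then $x^{\Re s}\le Y^{p_*\Re s}(Y/Y_0)^{np_*}$, and they contribute
\[\ll Y^{p_*\delta-1+\eps}(Y/Y_0)^{np_*-k}.\]
For small $\eps$ and large $k$, both sums over dyadic $Y$ are $O(x^\beta)$. Hence
\[\Psi(x)=\sum_{\Re s>\beta}m_s\frac{x^s}s+O(x^\beta).\]
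Finally, $N(\log x)=\int_2^x\frac{d\Psi(u)}{\log u}+O(x^{\max(\delta/2,\delta-1)})$ by \cite[(3.1)]{GN}. Since $\delta-1/p_*>\max(\frac\delta2,\delta-1)$, an integration by parts ends the proof.\qed

\section{Lower bounds}

\subsection{A family of free products}
We use the hyperboloid model in $\rr e_0\oplus\rr^{n+1}$, with $\langle x,y\rangle=x_0y_0-x'\cdot y'$ and $o=e_0$. The form $7x_0^2-x_1^2-x_2^2-x_3^2$ is anisotropic over $\mathbb Q$. Its group of integral automorphisms therefore contains a torsion-free co-compact lattice $\Gamma_0\subset SO_0(1,3)$. After rescaling $x_0$, we let $\Gamma_0$ act on $\rr e_0\oplus W$, where $\dim W=3$, and trivially on the orthogonal complement. For $w\in\Gamma_0$,
\[c_w:=\cosh d(o,wo)=\langle e_0,we_0\rangle\]
is a diagonal matrix entry, hence an integer, and $c_w\ge2$ if $w\ne1$.

\begin{lem}\label{poi}
The series $P(s)=\sum_{w\in\Gamma_0}c_w^{-s}$ extends meromorphically to $\Re s>1$. It has finitely many poles, all real, and grows at most polynomially in closed vertical strips. If $\sigma>1$ is not a pole and $P(\sigma+it)=O(|t|^a)$ with $a\ge0$, then $\sigma+a\ge\frac32$.
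\end{lem}
\textsl{Proof}: on $\Gamma_0\backslash\hh^3$, the function $K_s(z)=\sum_w\cosh^{-s}d(z,wo)$ satisfies $(\Delta-s(2-s))K_s=s(s+1)K_{s+2}$. As $K_{s+2}$ is bounded for $\Re s\ge1$, the first assertions follow from the spectral theorem and the embedding $H^2\subset C^0$.

Take $\varphi\in C_0^\infty(0,\infty)$, non-negative and equal to $1$ on a sufficiently long interval. By integrality and Mellin inversion,
\[M^2\ll\sum_w\varphi(c_w/M)e^{2\pi ic_w}=\frac1{2\pi i}\int_{\Re s=3}P(s)\Phi_M(s)\,ds,\]
where $\Phi_M(s)=\int\varphi(y/M)e^{2\pi iy}y^{s-1}dy$. By stationary phase, $\Phi_M(s)\ll M^{\Re s-1/2}$ for $|\Im s|\asymp M$, and $\Phi_M(s)=O((M+|s|)^{-\infty})$ otherwise. Moving the contour to $\Re s=\sigma$ gives $M^2\ll M^{\sigma+a+1/2}$.\qed\\

Let $f\in\rr^{n+1}$ be a unit vector and $\theta\in SO(n+1)$. We assume that $f$ and $\theta f$ are orthogonal to $W$, and that $f\cdot\theta f\ge0$. Let $a_R$ be the boost of length $R$ in the plane $(e_0,f)$. Put $g=\theta a_R$ and $\widetilde\Gamma_R=\langle\Gamma_0,g\rangle$.

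\begin{lem}\label{pp}
For large $R$, the group $\widetilde\Gamma_R$ is the free product $\Gamma_0*\langle g\rangle$ and is convex co-compact. Its exponent $\delta$ is larger than $2$ and tends to $2$ as $R\to\infty$. If $\gamma$ is a cyclically reduced word with $j$ letters $g^{\pm1}$, its length satisfies
\[l_\gamma(R)\ge j,\qquad\partial_R^k\big(l_\gamma(R)-jR\big)=O_k(je^{-R})\quad(k\ge1).\]
\end{lem}
\textsl{Proof}: put $v_+=e_0+\theta f$ and $v_-=e_0-f$. For complex $R$ with large real part,
\[g^{\pm1}=\tfrac12e^Rv_\pm\langle v_\mp,\cdot\rangle+O(1).\]
We have $\langle v_\pm,wv_\pm\rangle=c_w-1$, $\langle v_\mp,wv_\pm\rangle=c_w+f\cdot\theta f$ and $\|w\|\le2c_w$. So if $g^{\varepsilon}wg^{\varepsilon'}$ is reduced, then $J:=\langle v_{-\varepsilon},wv_{\varepsilon'}\rangle\asymp\|w\|$. For small complex $z\perp e_0$ we get
\begin{equation}\label{cone}
g^\varepsilon w(v_{\varepsilon'}+z)=\tfrac12e^RJ\big(1+O(|z|+|e^{-R}|)\big)(v_\varepsilon+z'),
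\end{equation}
where $z'\perp e_0$ is holomorphic in $(z,R)$ and $O(|e^{-R}|)$. The same holds with $e_0$ in place of $v_{\varepsilon'}$ and $J=c_w$.

Iterating, a reduced word $\gamma=w_0g^{\varepsilon_1}w_1\cdots g^{\varepsilon_j}w_j$ satisfies $\cosh d(o,\gamma o)\ge(e^R/C)^j\prod c_{w_i}$. So the orbit map of $\Gamma_0*\zz$ is a quasi-isometric embedding, which proves the first assertion. It also follows that the Poincar\'e series converges at any given $s>2$ once $R$ is large. On the other hand, this series is at least $\sum_j(e^{-sR}\sum_we^{-sd(o,wo)})^j$, which diverges for $s$ slightly larger than $2$.

By Cauchy's estimates, the maps $z\mapsto z'$ are contractions of a small ball. Their composition along a cyclically reduced word with $j\ge1$ has a fixed point, holomorphic in $R$. By (\ref{cone}), the corresponding eigenvalue of $\gamma$ has logarithm $jR+\sum\log(J_i/2)+O(j|e^{-R}|)$. For real $R$ this is $l_\gamma(R)$, and Cauchy's estimates bound the derivatives.\qed\\

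In both proofs below we use the identity
\begin{equation}\label{trace}
{\rm tr}\,\gamma=e^{l(\gamma)}+e^{-l(\gamma)}+{\rm tr}\,O_\gamma.
\end{equation}

\subsection{Proof of Theorem \ref{low} (i)}
Take $n=3$, $\theta=1$, and let $e^R$ be a large power of $8+3\sqrt7$. Then $\widetilde\Gamma_R$ consists of integral automorphisms of $7x_0^2-x_1^2-\dots-x_4^2$, so its traces are integers. It is Zariski dense, since $\delta>2$ prevents $\Lambda$ from lying in a proper subsphere. By Margulis--Mohammadi--Oh \cite{MMO}, for each continuous class function $F$ on $SO(3)$,
\[\delta Te^{-\delta T}\sum_{l(\gamma)\le T}F(O_\gamma)\longrightarrow\int_{SO(3)}F.\]
With (\ref{trace}), this gives
\[\delta Te^{-\delta T}\sum_{l(\gamma)\le T}\exp(2\pi ie^{l(\gamma)})\longrightarrow\frac1\pi\int_0^\pi e^{-4\pi i\cos u}(1-\cos u)\,du=J_0(4\pi)+iJ_1(4\pi).\]
The limit is not zero, because the Bessel functions $J_0$ and $J_1$ have no common zero. If $\beta>\beta(X)$, integration by parts shows that the same sum is $O(e^{(\delta-1)T}+e^{(\beta+1)T})$. Hence $\beta\ge\delta-1$.\qed

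\subsection{Proof of Theorem \ref{low} (ii)}
Choose $\sigma\in(\frac32-\eps,\frac32-\frac\eps2)$ which is not a pole of $P$, and let $m$ be the least odd integer larger than $6/\eps$. Let
\[\rr^{n+1}=\bigoplus_{i\in\zz/2m\zz}E_i,\qquad E_0=W\oplus\rr f,\]
where the $E_i$ are orthogonal copies of $E_0$, and let $\theta$ be the cyclic shift $E_i\to E_{i+1}$. Thus $n+1=8m$.

Let $\Gamma_R\subset\widetilde\Gamma_R$ be the subgroup of index $m$ where the sum of the exponents of $g$ is divisible by $m$, and let $X_R=\Gamma_R\backslash\hh^{n+1}$. We let $R$ vary in $[R_0,R_0+1]$, with $R_0$ large. In particular $\delta\le2+\eps<\sigma+1$.

We first describe the conjugacy classes of $\Gamma_R$ with $j=m$ letters $g^{\pm1}$. As $m$ is odd, their exponent sum is $\pm m$, so they are primitive. Those with sum $m$ are represented exactly once by the words
\[\gamma=w_1gw_2g\cdots w_mg,\qquad(w_1,\dots,w_m)\in\Gamma_0^m.\]
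Indeed, such words are conjugate in $\widetilde\Gamma_R$ only through cyclic rotations, and the $m$ rotations are realized by the $m$ different cosets of $\Gamma_R$. The classes with sum $-m$ are their inverses.

Such a word is conjugate to $h_1\cdots h_m\theta^m$, where $h_i=\theta^{i-1}a_Rw_i\theta^{1-i}$ acts only on $\rr e_0\oplus E_{i-1}$. The map $\theta^m$ exchanges $E_0\oplus\dots\oplus E_{m-1}$ with its orthogonal complement in $\rr^{n+1}$, on which the $h_i$ act trivially. So only $e_0$ contributes to the trace. By orthogonality of the $E_i$,
\[{\rm tr}\,\gamma=\langle e_0,h_1\cdots h_me_0\rangle=\prod_i\langle e_0,h_ie_0\rangle=c\,\cosh^mR,\qquad c:=\prod_ic_{w_i}.\]
By (\ref{trace}),
\begin{equation}\label{len}
l_\gamma(R)=\log c+m\log\cosh R+O(1/c).
\end{equation}

Suppose now that $\min(\sigma_e(X_R),\beta(X_R))<\sigma$ for every $R\in[R_0,R_0+1]$. Let $\omega$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $A$ be a large constant. For $s=\sigma+it$ with $t\ge2$, put
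\[D_R(t)=\sum_{\gamma\in\mc P}e^{-sl_\gamma(R)}\,\omega(l_\gamma(R)-A\log t).\]
We claim that $D_R(t)=O_R(t^3)$. If $\beta(X_R)<\sigma$, this follows from integration by parts.

If $\sigma_e(X_R)<\sigma$, apply (\ref{tr}) to $u^{-1}e^{-su}\omega(u-A\log t)(1-\omega(u-\log t))$. The left side is $D_R(t)+O(t^3)$: the omitted short geodesics number $O(t^3)$, while the iterates and the factors $G_\gamma$ change the sum by $O(1)$ because $\delta<\sigma+1<2\sigma$. On the right side we integrate by parts repeatedly. The term $r$ and the finitely many resonances with real part larger than $\sigma$ give $O(1)$. So do those with real part less than $-n-1$, by the bound $O(Y^{n+1})$. Datchev and Dyatlov \cite{DD} proved that a fixed vertical strip contains $O(t^\delta)$ resonances with imaginary part in $[t,t+1]$. The remaining resonances therefore give $O(t^\delta\log t)$, which proves the claim.

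Each $D_R(t)$ is continuous in $R$. By Baire's theorem, the bound $D_R(t)=O(t^3)$ is uniform on some interval of values of $R$. For a smooth $\chi$ of integral $1$ supported in that interval, we obtain
\begin{equation}\label{av}
\int\chi(R)(\cosh R)^{ms}D_R(t)\,dR=O(t^3).
\end{equation}
By Lemma \ref{pp}, only $t^{O(1)}$ classes occur here, and they all have $j\ll\log t$. If $j\ne m$ and $R_0$ is large, the phase $l_\gamma(R)-m\log\cosh R$ has derivative at least $\frac12$ in modulus. Its derivatives, and those of the amplitude, are bounded by powers of $\log t$. These classes therefore contribute $O(t^{-\infty})$.

For $j=m$ we use (\ref{len}), which causes a total error $O(tP(\sigma+1)^m)=O(t)$. Writing $L=A\log t-m\log\cosh R$, we are left with
\[2\int\chi(R)\sum_{w_1,\dots,w_m}c^{-s}\omega(\log c-L)\,dR.\]
The function $\tilde\omega(z)=\int\omega(u)e^{zu}du$ extends meromorphically, with only a simple pole of residue $1$ at $0$, and decreases rapidly in vertical strips. The inner sum equals
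\[\frac1{2\pi i}\int_{\Re z=2}P(s+z)^m\tilde\omega(z)e^{Lz}\,dz.\]
Move the contour to $\Re z=(1-\sigma)/2$. The poles of $P$ lie at height $\Im z=-t$ and contribute $O(t^{-\infty})$. By Lemma \ref{poi}, the new integral is $O(1)$ if $A$ is large. So the sum is $P(s)^m+O(1)$, and (\ref{av}) gives $P(\sigma+it)=O(|t|^{3/m})$. Since $\sigma+\frac3m<\frac32$, this contradicts Lemma \ref{poi}.\qed

\begin{thebibliography}{99}
\bibitem{BD} J. Bourgain, S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. 187 (2018).
\bibitem{CD} A. Cohen, S. Dyatlov, \emph{A $1/40$ spectral gap for surfaces with $\delta=1/2$}, arXiv:2609.30261; see the version with gap $1/64$ for the two-ends argument.
\bibitem{Cu} T. Cunningham, \emph{Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps}, arXiv:2602.20392.
\bibitem{DD} K. Datchev, S. Dyatlov, \emph{Fractal Weyl laws for asymptotically hyperbolic manifolds}, Geom. Funct. Anal. 23 (2013).
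\bibitem{DZ} X. Du, R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).
\bibitem{Dy} S. Dyatlov, \emph{Improved fractal Weyl bounds for hyperbolic manifolds}, J. Eur. Math. Soc. 21 (2019).
\bibitem{DyZa} S. Dyatlov, J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. 26 (2016).
\bibitem{DyZw} S. Dyatlov, M. Zworski, \emph{Fractal uncertainty for transfer operators}, Int. Math. Res. Not. (2020).
\bibitem{GHW} C. Guillarmou, J. Hilgert, T. Weich, \emph{Classical and quantum resonances for hyperbolic surfaces}, Math. Ann. 370 (2018).
\bibitem{GN} C. Guillarmou, F. Naud, \emph{Wave $0$-trace and length spectrum on convex co-compact hyperbolic manifolds}, Comm. Anal. Geom. 14 (2006).
\bibitem{GLZ} L. Guillop\'e, K. Lin, M. Zworski, \emph{The Selberg zeta function for convex co-compact Schottky groups}, Comm. Math. Phys. 245 (2004).
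\bibitem{Ha} C. Hadfield, \emph{Ruelle and quantum resonances for open hyperbolic manifolds}, Int. Math. Res. Not. (2020), arXiv:1708.01200.
\bibitem{JN1} D. Jakobson, F. Naud, \emph{Lower bounds for resonances of infinite-area Riemann surfaces}, Anal. PDE 3 (2010).
\bibitem{JN2} D. Jakobson, F. Naud, \emph{On the critical line of convex co-compact hyperbolic surfaces}, Geom. Funct. Anal. 22 (2012).
\bibitem{Li} B. Liu, \emph{An $L^2$-identity and pinned distance problem}, Geom. Funct. Anal. 29 (2019).
\bibitem{MMO} G. Margulis, A. Mohammadi, H. Oh, \emph{Closed geodesics and holonomies for Kleinian manifolds}, Geom. Funct. Anal. 24 (2014).
\bibitem{Na} F. Naud, \emph{Density and location of resonances for convex co-compact hyperbolic surfaces}, Invent. Math. 195 (2014).
\bibitem{OWY} W. O'Regan, S. Wu, G. Yi, \emph{Two-ends Furstenberg inequality for transversal families and applications to Fourier decay}, arXiv:2607.08461.
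\bibitem{PR} R. Phillips, Z. Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. 121 (1994).
\bibitem{So1} L. Soares, \emph{Improved fractal Weyl bounds for convex cocompact hyperbolic surfaces and large resonance-free regions}, arXiv:2301.03023.
\bibitem{So2} L. Soares, \emph{Resonance counting and spectral gaps for hyperbolic surfaces via Fourier decay}, arXiv:2610.17276.
\bibitem{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
\bibitem{WW} H. Wang, S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.
\bibitem{Wo} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Int. Math. Res. Not. (1999).
\end{thebibliography}
\end{document}
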